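\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Zg}{\mathsf{Z}}
\newcommand{\tZ}{\widetilde{\mathsf{Z}}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\tk}{\widetilde{\mathsf{k}}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\cu}{\mathsf{c}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\Res}{Res}
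\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Matrix Strings and Cuspidal Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{A short introduction}

\subsection{Overview}

This paper compares two elliptic functions attached to a compact connected semisimple Lie group $G$. The first is the elliptic genus $\Zg(G)$ of two-dimensional $\mathcal N=(8,8)$ Yang--Mills theory with gauge group $G$. It is defined as a sum of Jeffrey--Kirwan residues, and already for $SU(N)$ this sum involves four-dimensional partitions. The second is built from the elliptic genera $\Orb(V,W)$ of the flat orbifolds $(V\otimes\R^8)/W$, each of which is a finite average of theta quotients. We prove that
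\begin{equation}\label{main}
\Zg(G)=\sum_{(L,\cE)}\Orb(\fz_L,W_L)\,,
\end{equation}
where the sum is over the \emph{cuspidal data} of Lusztig's generalized Springer correspondence.

For $SU(N)$, this identity and its refinement by a discrete theta angle were conjectured in 2016 by Kolo\u glu \cite{Kol}, who established them for $N\le 7$. For all simply connected groups it was conjectured by Eager \cite{Eag}, who reports computer checks in low rank. We prove both conjectures, for all global forms of the group and all discrete theta angles. The precise statements are Theorems \ref{t_main} and \ref{t_theta}.

\subsection{Motivation from string theory}

\subsubsection{}

The $U(N)$ theory describes $N$ parallel D-strings. Its classical vacua are $8$-tuples of commuting Hermitian matrices, and matrix string theory \cite{DVV} rests on the expectation that it flows at low energies to the sigma model with target $(\R^8)^N/S_N$. There must be other vacua as well: Witten \cite{Wit} argued that bound states of $N$ D-strings with $M$ fundamental strings give a massive vacuum whenever $M$ and $N$ are coprime.

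Kolo\u glu proposed that, after removing the center of mass, the sector labeled by $M$ flows to $(\R^8)^{D-1}/S_D$ with $D=\gcd(M,N)$. Eager recognized this as the list of cuspidal data for $SL_N$ and proposed the general answer. Formula \eqref{main} is what these proposals predict for the elliptic genus.

\subsubsection{}

Both sides of \eqref{main} are explicit meromorphic functions, and our results concern these functions only. The residue formula of Benini, Eager, Hori, and Tachikawa \cite{BEHT} serves as the definition of the left-hand side. No statement about the quantum field theory itself is used or proved.

The analogous residue problems in dimensions zero and one have a long history. See Moore, Nekrasov, and Shatashvili \cite{MNS} for $SU(N)$, and Kac and Smilga \cite{KS} and Lee and Yi \cite{LY} for other groups.

\subsection{Plan of the paper}

Section \ref{s_state} contains the definitions, the statements, and examples.

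The proof evaluates no individual residue. In Section \ref{s_euler} we convert $\Zg(G)$ into an integral, with respect to the Euler characteristic, over the conjugacy classes $g$ of $G$. The integrand counts invariants of the centralizer of $g$. This may be compared with the holonomy saddles of \cite{HY}.

Section \ref{s_mol} studies the integrand. Its poles are located using a spinor complex, of the kind used for Calabi--Yau $4$-folds in \cite{OT,KoR}. It is then expanded in a sum over nilpotent orbits. Such expansions appear in the mass deformation argument of \cite{KS} and, in $K$-theoretic form, in \cite{KO}.

In Section \ref{s_rigid} we form an alternating sum of elliptic genera over chains of Levi subgroups and show that it is a constant. The technique of deducing from compact support that an index is a Laurent polynomial, proving it constant, and evaluating it in a limit is the rigidity technique of \cite{BT} and \cite{NO}. It was combined with factorization in \cite{Ok}. Moving poles by modular transformations is an argument of Liu \cite{Liu}, and ellipticity and modularity also underlie the checks in \cite{Kol}. The cancellation of chains in pairs is borrowed from finite group theory \cite{KnR,Webb}.

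Section \ref{s_cusp} identifies the constant with the number of cuspidal local systems. A lemma about residues is proved in the Appendix.

\section{The two elliptic genera}\label{s_state}

\subsection{Orbifolds}

\subsubsection{}

We write $\ee(u)=e^{2\pi i u}$ and set
$$
q=\ee(\tau)\,,\qquad t_a=\ee(\ep_a)\,,\quad a=1,\dots,4\,,
$$
where $\im\tau>0$. With $x=\ee(u)$, let
$$
\theta(u)=(x^{1/2}-x^{-1/2})\prod_{n\ge1}(1-q^nx)(1-q^nx^{-1})
$$
and
\begin{equation}\label{defF}
F(u)=\frac{\theta(u)}{\theta(u+\ep_4)}\prod_{i=1}^3\frac{\theta(u+\ep_i+\ep_4)}{\theta(u+\ep_i)}\,.
\end{equation}
In the language of \cite{BEHT}, the four fractions come from a vector multiplet and three chiral multiplets, and $z=-\ep_4$. Sixteen supercharges require $\ep$ to lie on the hyperplane
$$
\Pi=\{\ep_1+\ep_2+\ep_3+\ep_4=0\}\subset\C^4\,.
$$

\subsubsection{}

Let $g$ and $h$ be commuting orthogonal transformations of a real vector space $V$. We define
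$$
\Theta_V(g,h)=\prod_{(\alpha,\beta)}\ee(2\alpha\ep_4)\,F(\beta+\alpha\tau)\,,
$$
where $(\ee(\alpha),\ee(\beta))$ runs over the joint eigenvalues of $(g,h)$ on $V\otimes\C$. Each factor depends on $\alpha$ and $\beta$ only modulo $\Z$, because $F(u+1)=F(u)$ and $F(u+\tau)=t_4^{-2}F(u)$.

For a finite group $W$ acting on $V$, we set
$$
\Orb(V,W)=\frac1{|W|}\sum_{gh=hg}\Theta_V(g,h)\,.
$$
This is the equivariant orbifold elliptic genus of $(V\otimes\C^4)/W$, as in \cite{DMVV,BL}. Pairs with a common nonzero fixed vector contribute zero. A massive vacuum corresponds to $\Orb(0,\{1\})=1$.

\subsection{Gauge theories}

\subsubsection{}

If $G$ is simply connected of rank $r$, with Weyl group $W$ and coroot lattice $Y$, the formula of \cite{BEHT} reads
\begin{equation}\label{Zsc}
\Zg(G)=\frac1{|W|}\JK\Big(F'(0)^r\prod_{\text{roots }\nu}F(\nu(u))\,du\Big)\,,
\end{equation}
where $\JK$ is the sum of the Jeffrey--Kirwan residues over all points of $(Y\otimes\C)/(Y+\tau Y)$. For other groups one sums over all components of the moduli space of flat connections on a $2$-torus. The proof needs disconnected groups, so we give the definition for an arbitrary compact Lie group $K$.

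Lie algebras are denoted by German letters. A subscript on a group denotes a stabilizer under conjugation, as in $K_g$ or $K_{g,h}$.

\subsubsection{Sectors}

Let $g,h\in K$ commute and let $S$ be a maximal torus of $K_{g,h}$. We call
$$
\Sigma=gS\times hS\subset K\times K
$$
a \emph{sector}. The torus $S$ is maximal in the centralizer of every pair in $\Sigma$, and the group $W_\Sigma=K_\Sigma/S$ is finite. By the slice theorem, the conjugacy class of $\Sigma$ is a locally constant function of $(g,h)$. Hence there are finitely many sectors up to conjugacy.

We choose the base point $(g,h)\in\Sigma$ to have finite order. Let $Y$ be the cocharacter lattice of $S$, let $r=\dim S$, and identify $\fs$ with $Y\otimes\R$. We give the point $(g\,\ee(y),h\,\ee(y'))$ the coordinate
$$
u=y'+\tau y\in (Y\otimes\C)/(Y+\tau Y)
$$
and normalize $du$ by the lattice $Y$. Up to a factor independent of $u$, the function $\Theta_{\fk/\fs}$ on $\Sigma$ equals
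$$
\prod F(\nu(u)+\beta+\alpha\tau)\,,
$$
where $(\alpha,\beta,\nu)$ runs over the joint weights of $(g,h,S)$ on $(\fk/\fs)\otimes\C$. It is an elliptic function of $u$, since $\sum\nu=0$.

\subsubsection{}\label{s_JK}

While taking residues we keep the four $\ep_a$ independent and generic. Each factor in the denominator that vanishes at a point $u_*$ contributes a \emph{charge} $\nu$. The charges at $u_*$ lie in an open half-space, because a positive integral relation among them would place a positive combination of the $\ep_a$ in $\Q+\Q\tau$.

Therefore the Jeffrey--Kirwan residue at $u_*$ with respect to a generic $\eta\in\fs^*$ is defined \cite{BV,SV}. For $r$ independent charges, it sends $du/\prod\nu_k(u-u_*)$ to $|\det(\nu_k)|^{-1}$ if $\eta$ lies in the cone they span, and to $0$ otherwise. We will see that the sum over all $u_*$ does not depend on $\eta$.

\begin{Definition}
A \emph{weight} for $K$ is a conjugation-invariant function $\phi$ on commuting pairs in $\pi_0(K)$. We set
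\begin{equation}\label{defZ}
\Zg(K,\phi)=\sum_{\Sigma}\frac{\phi(\Sigma)}{|W_\Sigma|}\,\JK\big(F'(0)^r\,\Theta_{\fk/\fs}\,du\big)\,,
\end{equation}
where the sum is over conjugacy classes of sectors, and $\Zg(K)=\Zg(K,1)$.
\end{Definition}

\noindent
For $r=0$ there is no residue to take. A connected simply connected group has only one sector, and we recover \eqref{Zsc}.

\subsection{The comparison}

\subsubsection{}

Let $G$ be connected. A \emph{cuspidal datum} consists of a Levi subgroup $L\subset G$ and an irreducible cuspidal equivariant local system $\cE$ on a unipotent class of $L_\C$, up to conjugacy \cite{Lus}. Let $\fz_L$ be the center of $\fl$ and let $W_L=N_G(L)/L$. Our main result is the following

\begin{Theorem}\label{t_main}
For every compact connected semisimple Lie group $G$, the function $\Zg(G)$ has no pole along $\Pi$, and on $\Pi$
$$
\Zg(G)=\sum_{(L,\cE)}\Orb(\fz_L,W_L)\,.
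$$
\end{Theorem}

\subsubsection{Theta angles}

Now let $G$ be simply connected and let $C$ be a subgroup of its center. A commuting pair in $G/C$ has a \emph{flux} $c\in C$, namely the commutator of its lifts to $G$. Let $\Zg_c(G/C)$ be the contribution to \eqref{defZ} of the sectors of flux $c$. On the other side, the center of $G$ acts on each cuspidal $\cE$ by a character $\zeta_\cE$.

\begin{Theorem}\label{t_theta}
For every character $\vartheta$ of $C$ we have, on $\Pi$,
$$
\sum_{c\in C}\vartheta(c)^{-1}\,\Zg_c(G/C)=\sum_{\zeta_\cE|_C=\vartheta}\Orb(\fz_L,W_L)\,,
$$
where the second sum is over cuspidal data of $G$.
\end{Theorem}

\subsection{Examples}

\subsubsection{}

For $G=SU(2)$, Theorem \ref{t_main} says that
$$
F'(0)\sum_{a=1}^4\Res_{u=-\ep_a}F(u)F(-u)=1+\tfrac12\Big(F(\tfrac12)+t_4F(\tfrac\tau2)+t_4F(\tfrac{1+\tau}2)\Big)\,.
$$
As $\ep_4\to0$, the two sides tend to $3-\frac12$ and $1+\frac32$.

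\subsubsection{}

The group $SU(N)$ has one cuspidal datum for each character $M\in\Z/N$ of its center. For this datum $W_L=S_D$ and $\fz_L=\R^{D-1}$, where $D=\gcd(M,N)$. Only transitive pairs of permutations contribute to $\Orb$. So the elliptic genus of $SU(N)/(\Z/N)$ with theta angle $M$ is
$$
\frac1D\sum_{\substack{A\subset(\Q/\Z)^2\\|A|=D}}\ \prod_{(\alpha,\beta)\in A\setminus0}\ee(2\alpha\ep_4)\,F(\beta+\alpha\tau)\,,
$$
the sum being over subgroups $A$. This is the conjecture of \cite{Kol}.

\subsubsection{}

By Lusztig's classification, for $G_2$, $F_4$, and $E_8$ we get
$$
\Zg(G)=1+\Orb(\ft,W)\,.
$$
For the symplectic group of rank $n$, we get the sum of $\Orb(\R^{n-m},W(B_{n-m}))$ over the triangular numbers $0\le m\le n$.

\section{From residues to integrals}\label{s_euler}

\subsection{The integrand}

\subsubsection{}

For a representation $V$ of a compact group and a monomial $m$ in $q$ and the $t_a$, we define a class function by
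$$
\Lambda[mV](h)=\det(1-mh\,|\,V)\,,
$$
and extend it by $\Lambda[A+B]=\Lambda[A]\,\Lambda[B]$. Thus $\Lambda[mV]$ is the supercharacter of an exterior algebra and $\Lambda[-mV]$ is the character of a symmetric algebra. Real representations are tacitly complexified, and all Haar measures have mass $1$.

\subsubsection{}

Fix $g\in K$. For $\lambda\in\R$, let $\fk_\lambda$ be the eigenspace of $g$ with eigenvalue $\ee(\lambda)$, so that $\fk_0$ is the Lie algebra of $K_g$. Since $F(u)$ is divisible by $1-x$, we may define, for $h\in K_g$,
$$
\psi_\fk(g,h)=\frac{\Theta_\fk(g,h)}{\det(1-h\,|\,\fk_0)}\,,
$$
by cancelling these factors. Put
$$
p=(1-t_4)(1-t_1-t_2-t_3)
$$
and let $\bar p$ be obtained from $p$ by inverting all $t_a$. By \eqref{defF},
$$
F(u)=t_4^{-1}\,\Lambda\Big[\sum_{n\ge0}\big(q^nx\,p+q^{n+1}x^{-1}\bar p\big)\Big]\,.
$$
We take $0\le\alpha<1$ in the definition of $\Theta_\fk$. The space $\fk_{1-\alpha}$ is dual to $\fk_\alpha$, so the factors $t_4^{2\alpha-1}$ with $\alpha\ne0$ cancel, and
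\begin{equation}\label{psi}
\psi_\fk=t_4^{-\dim\fk_0}\,\Lambda\Big[(p-1)\,\fk_0+(p+\bar p)\sum_{\lambda>0}q^\lambda\,\fk_\lambda\Big]\,.
\end{equation}
For later use, note that
\begin{equation}\label{ppbar}
p+\bar p=\prod_{a=1}^4(1-t_a)\quad\text{on }\Pi\,.
\end{equation}

\subsubsection{}

We define
$$
M_g(K,\phi)=\int_{K_g}\phi(g,h)\,\psi_\fk(g,h)\,dh\,.
$$
Here the ratios $\im\ep_a/\im\tau$ are positive and small. How small depends on $g$, and we identify two functions if they agree for all sufficiently small ratios. In this range $|t_a|<1$, and \eqref{psi} may be expanded in powers of $q$ and integrated term by term.

\subsection{The Euler integral}

\subsubsection{}

Let $\chi$ be the compactly supported Euler characteristic of semialgebraic sets. Constructible functions can be integrated with respect to $\chi$, and Fubini's theorem holds for these integrals. We denote by $K^\natural$ the space of conjugacy classes of $K$.

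\begin{Proposition}\label{p_euler}
The function $g\mapsto M_g(K,\phi)$ is constructible, and
$$
\Zg(K,\phi)=\int_{K^\natural}M_g(K,\phi)\,d\chi(g)\,.
$$
The same holds if $\phi$ is any function on conjugacy classes of sectors.
\end{Proposition}

The abelian part of this statement is the following lemma, which is proved in the Appendix.

\begin{Lemma}\label{l_res}
For a sector $gS\times hS$, the function
$$
I(g')=\int_{hS}\Theta_{\fk/\fs}(g',h')\,dh'
$$
is constructible on $gS$, and for every generic $\eta$
$$
\int_{gS}I\,d\chi=(-2\pi i)^r\,\JK\big(\Theta_{\fk/\fs}\,du\big)\,.
$$
\end{Lemma}

\subsubsection{}

\begin{proof}[Proof of Proposition \ref{p_euler}]
For a possibly disconnected compact group $H$ and a class function $f$, the Weyl integration formula \cite{Wen} takes the form
$$
\int_Hf\,dh=\sum_{hS}\frac1{|H_{hS}/S|}\int_{hS}f(h')\det(1-h'\,|\,\fh/\fs)\,dh'\,.
$$
The sum is over conjugacy classes of cosets $hS$ in which $S$ is a maximal torus of $H_h$. We apply it to $H=K_{g_0}$ and $f=\phi\,\psi_\fk$. The value of $F(u)/(1-x)$ at $u=0$ is $F'(0)/(-2\pi i)$, so
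$$
\psi_\fk\cdot\det(1-h'\,|\,\fk_0/\fs)=\Big(\frac{F'(0)}{-2\pi i}\Big)^r\,\Theta_{\fk/\fs}\,.
$$

Fix a sector $\Sigma=gS\times hS$. The classes of cosets $h_0S_0\subset K_{g_0}$ such that $g_0S_0\times h_0S_0$ is conjugate to $\Sigma$ correspond to the $W_\Sigma$-orbits on the set of $g'\in gS$ conjugate to $g_0$. The stabilizer of $g'$ in $W_\Sigma$ is the finite group in the denominator of the Weyl formula. Hence
$$
M_{g_0}(K,\phi)=\sum_\Sigma\frac{\phi(\Sigma)}{|W_\Sigma|}\Big(\frac{F'(0)}{-2\pi i}\Big)^r\sum_{g'\in gS,\ g'\sim g_0}I(g')\,.
$$
The inner sum is the push-forward of $I$ along $gS\to K^\natural$. Now integrate over $g_0$ and apply Lemma \ref{l_res}.
\end{proof}

\subsection{Removing the center}

Let $T\subset K$ be a normal torus with Lie algebra $\fz$, and let $K'=K/T$. The group $\pi_0(K)=\pi_0(K')$ acts on $\fz$. So $\Theta_\fz$ is a weight whose values are functions of $\ep$ and $\tau$. We extend $\Zg$ to such weights by linearity.

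\begin{Lemma}\label{l_center}
We have $\Zg(K,\phi)=\Zg(K',\phi\,\Theta_\fz)$.
\end{Lemma}

\begin{proof}
We integrate $M_g(K,\phi)$ over the fiber of $K^\natural\to(K')^\natural$ above $g'=gT$. Let $X$ be the quotient of the coset $gT$ by the conjugation action of $T$. It is a torus with tangent space $\fz^g$, and the fiber is $X/K'_{g'}$.

For $g_1\in gT$, the image of $K_{g_1}$ in $K'_{g'}$ is the stabilizer of the corresponding point of $X$. This image contains the identity component, so the action on $X$ factors through $\Gamma=\pi_0(K'_{g'})$.

The integrand $\phi\,\psi_\fk=\phi\,\psi_{\fk'}\,\psi_\fz$ is pulled back from a class function on $K'_{g'}$ that does not depend on $g_1$. Let $f(\gamma)$ be its average over the component $\gamma\in\Gamma$. The integral over the fiber is
$$
\int_{X/\Gamma}\Big(\frac1{|\Gamma_x|}\sum_{\gamma\in\Gamma_x}f(\gamma)\Big)\,d\chi(x)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}f(\gamma)\,\chi(X^\gamma)\,.
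$$
By the Lefschetz formula, $\chi(X^\gamma)=\det(1-\gamma\,|\,\fz^g)$. This factor turns $\psi_\fz$ into $\Theta_\fz$, so the result is $M_{g'}(K',\phi\,\Theta_\fz)$.
\end{proof}

\subsection{Modularity and $q$-expansions}

\subsubsection{}

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ and $J=c\tau+d$. The transformation law of $\theta$ gives
$$
F(u/J;\ep/J,\gamma\tau)=\mu\;\ee(2cu\ep_4/J)\,F(u;\ep,\tau)\,,\qquad\mu=\ee\Big(\frac{c\,\ep_4}{J}\sum\ep_a\Big)\,.
$$
It follows that
$$
\Theta_V(g,h;\ep/J,\gamma\tau)=\mu^{\dim V}\,\Theta_V(g^ah^c,g^bh^d;\ep,\tau)\,.
$$
The substitution $(g,h)\mapsto(g^ah^c,g^bh^d)$ permutes the sectors, preserves $W_\Sigma$, and multiplies the coordinate $u$ by $J$. The powers of $J$ from $du$ and $F'(0)^r$ cancel. Therefore
\begin{equation}\label{modular}
\Zg(K,\phi;\ep/J,\gamma\tau)=\mu^{\dim K}\,\Zg(K,\gamma\phi;\ep,\tau)\,,
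\end{equation}
where $SL_2(\Z)$ acts on weights through a finite quotient. On $\Pi$ we have $\mu=1$.

\subsubsection{}\label{s_ring}

Let $w$ range over the affine functions of $(\ep,\tau)$ with rational coefficients. Let $\cR$ be the $\C$-algebra generated by $\ee(w)$, all derivatives $\theta^{(k)}(w)$, $1/\theta'(0)$, and $1/\theta(w)$ for $\theta(w)\not\equiv0$. The points $u_*$ in Section \ref{s_JK} are rational affine functions of $(\ep,\tau)$, so $\Zg(K,\phi)\in\cR$. We use two properties of $\cR$.

First, suppose $f\in\cR$ has no pole along $\Pi$. By l'H\^opital's rule, $f|_\Pi$ lies in the analogous algebra on $\Pi$. In particular, its poles lie on divisors
\begin{equation}\label{divisors}
\ell(\ep)=\beta+\alpha\tau\,,\qquad\alpha,\beta\in\Q\,,
\end{equation}
where $\ell$ is a nonzero rational linear form on $\Pi$.

Second, any $f\in\cR$ becomes holomorphic in $(\ep,q^{1/N})$ near $q=0$, for some $N$, after multiplication by a power of $q$ and by finitely many binomials $1-\ee(\ell(\ep)-\beta)$. So $f$ has a $q$-expansion. It is regular along a divisor $\ell(\ep)=\beta$ if and only if all coefficients of this expansion are, and then the expansion commutes with restriction to the divisor. The same is true on $\Pi$.

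\section{Invariants of centralizers}\label{s_mol}

\subsection{Commuting quadruples}

\subsubsection{}

For a compact group $H$ and a finite-dimensional representation $E$, consider
$$
\sm_H(E)=t_4^{-\dim\fh}\int_H\operatorname{tr}_E(h)\,\Lambda[(p-1)\fh]\,dh\,,\qquad|t_a|<1\,.
$$
By Proposition \ref{p_euler} and \eqref{psi}, the expansion of $\Zg(K,\phi)$ contains only nonnegative powers of $q$. Each coefficient is a finite sum of functions $\sm_H(E)$, multiplied by Laurent polynomials in the $t_a$. By \eqref{ppbar}, these polynomials may be chosen to be symmetric on $\Pi$.

\begin{Proposition}\label{p_poles}
\begin{enumerate}
\item[(a)] The function $\sm_H(E)$ is rational. Its denominator is a product of factors $1-w$, where $w\ne1$ is either a monomial in $t_1,t_2,t_3$ with nonnegative exponents, or a power of $t_4$. In particular, it has no pole along $\Pi$.
\item[(b)] On $\Pi$, it can be written with a denominator that is a product of factors $1-t_a^d$.
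\item[(c)] On $\Pi$, it is symmetric in $t_1,\dots,t_4$.
\end{enumerate}
\end{Proposition}

\noindent
By Section \ref{s_ring}, it follows that $\Zg(K,\phi)$ has no pole along $\Pi$, and that the coefficients of its restriction satisfy (b) and (c).

\subsubsection{}

\begin{proof}
Let $R$ be the ring of polynomial functions of $X_1,\dots,X_4\in\fh_\C$, where linear functions of $X_a$ have weight $t_a$. Then $t_4^{\dim\fh}\,\sm_H(E)$ is the supercharacter of the finitely generated $R^H$-module
$$
B=\Big(R\otimes\bigotimes_{i=1}^3{\textstyle\bigwedge}(t_it_4\,\fh)\otimes E\Big)^H\,.
$$
Fix an invariant inner product on $\fh$. Let $d_1$ be the sum over $i$ of the contractions with $[X_i,X_4]$ in the $i$th exterior factor. Let $d_2$ be the sum of the exterior multiplications by $[X_j,X_k]$ in the $i$th factor, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Both operators square to zero, and
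$$
d_1d_2+d_2d_1=\sum_{\text{cyclic}}\big([X_i,X_4],[X_j,X_k]\big)=0
$$
by the Jacobi identity. The operator $d_1$ preserves weights, while $d_2$ has weight $t_1t_2t_3t_4$.

For a finite set $P\subset R^H$ of homogeneous invariants, let $B_P$ be the tensor product of $B$ with the Koszul complex of $P$. The Koszul differential is always included without mention. Let $D_P=\prod(1-w)$, where $w$ runs over the weights of the elements of $P$.

(a) Suppose $P$ contains generators of the invariants of $(X_1,X_2,X_3)$ and of the invariants of $X_4$. Consider the locus where $P$ and all $[X_i,X_4]$ vanish. By the Hilbert--Mumford criterion, on this locus $X_1,X_2,X_3$ generate the Lie algebra of a unipotent group. Also $X_4$ is nilpotent and commutes with them. So all four lie in the nilradical of a Borel subalgebra, and the locus is contained in the null cone.

Before taking invariants, the equations of this locus act on the complex by null-homotopic operators. Therefore $(B_P,d_1)$ has finite-dimensional cohomology. Its supercharacter is $t_4^{\dim\fh}D_P\,\sm_H(E)$, which proves (a).

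(b) Restrict the grading to the torus $t_1t_2t_3t_4=1$. Then $(B_P[s],d_1+s\,d_2)$ is a graded $2$-periodic complex of free $\C[s]$-modules. The same null-homotopies work for it, because they are exterior multiplications and anticommute with $d_2$. So its cohomology is finitely generated over $\C[s]$, and the fibers at $s=0$ and $s=1$ have the same Euler characteristic. Thus, on $\Pi$,
\begin{equation}\label{spinor}
D_P\,\sm_H(E)=t_4^{-\dim\fh}\,\chi(B_P,d_1+d_2)\,.
\end{equation}

For the differential $d_1+d_2$, all six commutators $[X_a,X_b]$ are null-homotopic. Let $P'\subset P$ consist of the invariants that depend on a single $X_a$. A quadruple of commuting nilpotent elements lies in the null cone, so $(B_{P'},d_1+d_2)$ already has finite-dimensional cohomology. Adding the remaining Koszul factors multiplies its Euler characteristic by $D_{P\setminus P'}$. Hence $D_{P'}\,\sm_H(E)$ is a Laurent polynomial on $\Pi$.

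(c) The symmetry in $t_1,t_2,t_3$ is obvious, so it suffices to treat the permutation $(12)(34)$. Choose $P$ stable under it and made of invariants that each omit some $X_a$, so that $D_P\not\equiv0$ on $\Pi$. Up to a sign on each factor, the permutation exchanges the contraction and multiplication vectors in the first two exterior factors and preserves those in the third. The exchanges are undone by Hodge stars and the signs by parity operators.

The two stars twist the complex by $(\det\fh)^2\,(t_1t_2t_4^2)^{\dim\fh}$ and preserve its parity. Since $(\det\fh)^2$ is trivial and $t_4^{-1}\cdot t_1t_2t_4^2=t_3^{-1}$, the right-hand side of \eqref{spinor} is invariant.
\end{proof}

\subsection{Nilpotent orbits}

\subsubsection{}

The region $|t_a|<1$ does not meet $\Pi$. To get a usable formula on $\Pi$, we continue to $|t_4|>1$.

For a homomorphism $\rho:SU(2)\to H$ and a representation $V$ of $H$, let $V^j$ be the multiplicity space of spin $j\in\frac12\Z_{\ge0}$. It is a representation of $H_\rho$. Put
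$$
\rho_t=\rho\big(\operatorname{diag}(t^{1/2},t^{-1/2})\big)\in H_\C\,.
$$

\begin{Lemma}\label{l_nilp}
The rational function given for $|t|<1$ by $\int_H\operatorname{tr}_E(h)\,\Lambda[-t\fh]\,dh$ is given for $|t|>1$ by
$$
\sum_\rho\int_{H_\rho}\operatorname{tr}_E(h\rho_t)\,\Lambda\Big[\sum_j(t^{-j}-t^{j+1})\,\fh^j-\fh^0\Big]\,dh\,,
$$
where $\rho$ runs over conjugacy classes of homomorphisms $SU(2)\to H$.
\end{Lemma}

\begin{proof}
The function is the Hilbert series of $(\C[\fh]\otimes E)^H$. By the Grothendieck--Serre formula, its expansion at $t=\infty$ is the Euler characteristic of the local cohomology of this module at the origin. That is the invariant part of the cohomology of $\mathcal O\otimes E$ on $\fh_\C$ with supports in the nilpotent cone.

Stratify the cone by its $H_\C$-orbits $O$, which correspond to the classes of $\rho$. Let $N$ be the normal bundle of $O$ and let $c$ be its rank. The local cohomology sheaf along $O$ lies in degree $c$ and has an exhaustive filtration with quotients $S^kN\otimes\det N\otimes E$.

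Let $e\in O$ be the nilpotent element given by $\rho$. The grading torus acts on $\fh_\C$ by $t^{-1}$, so the pairs $(h\rho_t,t)$ with $h\in H_\rho$ fix $e$. Let $\fu$ be the nilradical of the centralizer of $e$. As representations of these pairs,
$$
N_e=\sum_{j\ge0}t^{-j-1}\fh^j\,,\qquad\fu^*=\sum_{j>0}t^{-j}\fh^j\,,
$$
where we use that each $\fh^j$ is self-dual.

The invariant cohomology of a homogeneous bundle on $O$ with fiber $V$ is $H^*(\fu,V)^{H_\rho}$. Its Euler characteristic is the integral over $H_\rho$ of the character of $V$ times $\Lambda[\fu^*]$. Finally, $(-1)^c\sum_kS^kN_e\otimes\det N_e$ is the expansion of $\Lambda[-N_e^*]$ at $t=\infty$. Each power of $t$ receives finitely many contributions, and the lemma follows by summing over $O$.
\end{proof}

\subsubsection{}

Put
$$
v=t_1t_2t_3\,,\qquad\kappa=(1-t_1)(1-t_2)(1-t_3)\,,
$$
so that $t_4=v^{-1}$ on $\Pi$. For a space $V$ with commuting actions of $g$ and $SU(2)$, we define
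$$
\cU(V)=\sum_jv^j\,V_0^j+\sum_{\lambda>0}\sum_jq^\lambda\,(v^j-v^{-j-1})\,V_\lambda^j\,.
$$

\begin{Proposition}\label{p_nilp}
On the part of $\Pi$ where $|t_1|,|t_2|,|t_3|<1$, we have, coefficientwise in $q$,
$$
M_g(K,\phi)=\sum_{\rho}\int_{K_{g,\rho}}\phi(g,h)\,\Lambda\big[\kappa\,\cU(\fk)-\fk_0^0\big]\,dh\,,
$$
where $\rho$ runs over conjugacy classes of homomorphisms $SU(2)\to K_g$.
\end{Proposition}

\begin{proof}
Let $H=K_g$. We have $p-1=-t_4-(1-t_4)(t_1+t_2+t_3)$. Expand $\sm_H(E)$ in $t_1,t_2,t_3$ and apply Lemma \ref{l_nilp} with $t=t_4$ to each coefficient. The character of spin $j$ at $\rho_t$, multiplied by $1-t$, is $t^{-j}-t^{j+1}$. So $\sm_H(E)$ equals
$$
t_4^{-\dim\fh}\sum_\rho\int_{H_\rho}\operatorname{tr}_E(h\rho_{t_4})\,\Lambda\Big[(1-t_1-t_2-t_3)\sum_j(t_4^{-j}-t_4^{j+1})\,\fh^j-\fh^0\Big]dh\,.
$$
This expression is holomorphic for $|t_1|,|t_2|,|t_3|<1<|t_4|$, and so is $\sm_H(E)$ by Proposition \ref{p_poles}(a). The equality therefore holds in that region, and we may set $t_4=v^{-1}$.

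Apply $1-xw=-xw\,(1-x^{-1}w^{-1})$ to the factors that come from the terms $(t_1+t_2+t_3-1)\,v^{-j-1}\fh^j$. The coefficient of $\fh^j$ becomes
$$
v^j\Big(1-\sum t_i+\sum v/t_i-v\Big)=v^j\kappa\,.
$$
Together with its share $v^{2j+1}$ of the prefactor, each eigenvalue $x$ of $h$ on $\fh^j$ produces the monomial
$$
v^{2j+1}\,\frac{\prod_i(-xt_iv^{-j-1})}{-xv^{-j-1}}=x^2\,.
$$
These monomials multiply to $1$, since $\fh^j$ is self-dual.

It remains to take for $E$ the coefficients of $\phi(g,\cdot)$ times the $q$-dependent factor in \eqref{psi}. By \eqref{ppbar}, $p+\bar p=\kappa\,(1-t_4)$, and this gives the second sum in $\cU$.
\end{proof}

\section{Rigidity}\label{s_rigid}

\subsection{Chains of Levi subalgebras}

\subsubsection{}

A Levi subalgebra of $\fk$ is the centralizer of an abelian subalgebra. A \emph{chain} is a sequence
$$
\sigma=(\fk=\fl_0\supsetneq\fl_1\supsetneq\dots\supsetneq\fl_n)\,,\qquad n\ge0\,,
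$$
of Levi subalgebras. We write $|\sigma|=n$ and $\fl_\sigma=\fl_n$. The stabilizer $K_\sigma$ has Lie algebra $\fl_\sigma$, and a weight for $K$ pulls back to a weight for $K_\sigma$. Define
$$
\tZ(K,\phi)=\sum_\sigma(-1)^{|\sigma|}\,\Zg(K_\sigma,\phi)\,,
$$
where the sum is over the finitely many conjugacy classes of chains. Sorting the chains with $n\ge1$ by $\fl_1$, we get
\begin{equation}\label{inversion}
\Zg(K,\phi)=\sum_{\fl}\tZ(K_\fl,\phi)\,.
\end{equation}
Here $\fl$ runs over conjugacy classes of Levi subalgebras, including $\fk$, and $K_\fl$ is the normalizer of $\fl$.

\subsubsection{}

For a finite group $A$ mapping to $\pi_0(K)$, let
$$
\langle\phi\rangle_A=\frac1{|A|}\sum_{\substack{a,b\in A\\ab=ba}}\phi(a,b)\,.
$$
We set
$$
\sk(K,\phi)=\sum_{\rho}\langle\phi\rangle_{\pi_0(K_\rho)}\,,\qquad\tk(K,\phi)=\sum_\sigma(-1)^{|\sigma|}\,\sk(K_\sigma,\phi)\,,
$$
where $\rho$ runs over conjugacy classes of homomorphisms $SU(2)\to K$. These are numbers, and they are related as in \eqref{inversion}. The goal of this section is the following

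\begin{Theorem}\label{t_rigid}
If $\fk$ is semisimple, then $\tZ(K,\phi)=\tk(K,\phi)$ on $\Pi$.
\end{Theorem}

\subsubsection{An involution}\label{s_invol}

For the rest of the section, $\fk$ is semisimple. Let $\fa\ne0$ be an abelian subalgebra and let $\fm\ne\fk$ be its centralizer. Given a chain $\sigma$ with $\fa\subset\fl_\sigma$, let $\fl_i$ be its last term not contained in $\fm$. Then $\fl_i\cap\fm$ is a Levi subalgebra that contains $\fa$ and all later terms of $\sigma$.

Let $\sigma'$ be obtained from $\sigma$ by deleting $\fl_i\cap\fm$ if it is present and inserting it otherwise. The map $\sigma\mapsto\sigma'$ is an involution. It changes $|\sigma|$ by one, preserves $\fl_\sigma\cap\fm$, and commutes with the normalizer of $\fa$.

\subsection{Cancellation of poles}

\subsubsection{}

\begin{Proposition}\label{p_laurent}
On $\Pi$, every coefficient of the $q$-expansion of $\tZ(K,\phi)$ is a Laurent polynomial in the $t_a$.
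\end{Proposition}

To begin the proof, apply Proposition \ref{p_euler} to each $K_\sigma$ and push forward along $K_\sigma^\natural\to K^\natural$. This gives
\begin{equation}\label{fubini}
\tZ(K,\phi)=\int_{K^\natural}\sum_{\sigma}(-1)^{|\sigma|}\,M_g(K_\sigma,\phi)\,d\chi(g)\,,
\end{equation}
where $\sigma$ runs over $K_g$-orbits of chains fixed by $g$. The right-hand side is a finite linear combination of values of the integrand. We fix $g$, substitute Proposition \ref{p_nilp}, and collect the terms with a given conjugacy class of $\rho:SU(2)\to K_g$.

\subsubsection{}

Let $H=K_{g,\rho}$ and let $\Delta$ be the set of chains fixed by $g$ and by $\rho(SU(2))$. The fixed locus of a compact subgroup on a homogeneous space of $K$ is a finite union of orbits of its centralizer, so $\Delta/H$ is finite. The Lie algebra of $H_\sigma$ is $\fh_\sigma=\fh\cap\fl_\sigma$. Put
$$
U(V)=(1-t_1)(1-t_2)\,\cU(V)-V_0^0\,.
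$$
The terms we have collected add up to
\begin{equation}\label{collected}
\sum_{\sigma\in\Delta/H}(-1)^{|\sigma|}\int_{H_\sigma}\phi(g,h)\,\Lambda\big[(1-t_3)\,U(\fl_\sigma)-t_3\,\fh_\sigma\big]\,dh\,.
\end{equation}
Every monomial in $U(V)$ either has positive degree in $q$, or has degree zero in $q$ and positive degree in $(t_1,t_2)$. So \eqref{collected} can be expanded first in $q$ and then in $t_1,t_2$.

\begin{Lemma}\label{l_key}
In \eqref{collected}, the coefficient of each monomial in $q,t_1,t_2$ is a Laurent polynomial in $t_3^{1/2}$.
\end{Lemma}

\subsubsection{The complex}

We prove the lemma by writing \eqref{collected} as the Euler characteristic of a complex with finite-dimensional cohomology. By linearity, we may assume that $\phi(g,\cdot)$ is the character of a representation $E_0$ of $\pi_0(H)$.

Regard $U(V)$ as a graded super vector space, in which the terms with a minus sign are odd. Let $E(V)$ be the free supercommutative algebra on
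$$
t_3\,U(V)\oplus U(V)[1]\,,
$$
where $[1]$ reverses parity. Its supercharacter is $\Lambda[(1-t_3)U(V)]$, and it is finite-dimensional in each degree with respect to $q,t_1,t_2$. We work in one such degree throughout. The integral over $H_\sigma$ in \eqref{collected} is the supercharacter of
$$
C_\sigma=\big(\C[\fh_\sigma]\otimes E(\fl_\sigma)\otimes E_0\big)^{H_\sigma}\,,
$$
where linear functions of $X\in\fh_\sigma$ have weight $t_3$. The action of $X$ defines a map from $t_3U$ to $U[1]$. It extends to an odd derivation $d$ that preserves all weights and satisfies $d^2=0$.

Suppose $\sigma^-$ is obtained from $\sigma$ by deleting a term other than $\fl_0$. Restriction of functions, together with the orthogonal projection $\fl_{\sigma^-}\to\fl_\sigma$, gives a map $C_{\sigma^-}\to C_\sigma$. These maps commute with $d$ and are compatible with composition.

Let $C^n$ be the space of $H$-equivariant families $(c_\sigma\in C_\sigma)$, indexed by $\sigma\in\Delta$ with $|\sigma|=n$. The alternating sum of the maps just described is a differential $\delta:C^n\to C^{n+1}$. We obtain a double complex $(C^\bullet,d,\delta)$ whose Euler characteristic is \eqref{collected}.

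Its terms are finitely generated graded modules over $\C[\fh]^H$. Indeed, $\C[\fh_\sigma]^{H_\sigma}$ is finite over $\C[\fh]^H$, because an element of $(\fh_\sigma)_\C$ that is nilpotent in $\fh_\C$ is nilpotent in $(\fh_\sigma)_\C$. It therefore suffices to show that the total complex becomes acyclic after completion at every nonzero point of $\operatorname{Spec}\C[\fh]^H$.

\subsubsection{Acyclicity}

Such a point is the $H$-orbit of an element $x=x_1+ix_2\ne0$, where $x_1,x_2\in\fh$ commute. Let $\fa$ be the span of $x_1$ and $x_2$, and let $\fm$ be its centralizer in $\fk$. The subalgebra $\fa$ is centralized by $g$, $\rho$, and $H_x$.

The points of $\operatorname{Spec}\C[\fh_\sigma]^{H_\sigma}$ above ours are the $H_\sigma$-orbits of those $H$-conjugates of $x$ that lie in $(\fh_\sigma)_\C$. By Luna's slice theorem \cite{Luna}, the completion of a module of covariants at such an element is the module of formal covariants on its centralizer. Hence the completion of $C^n$ is the space of $H_x$-equivariant families
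$$
c_\sigma\in\C[[\fh\cap\fl_\sigma\cap\fm]]\otimes E(\fl_\sigma)\otimes E_0\,,\qquad\sigma\in\Delta\,,\quad\fa\subset\fl_\sigma\,,
$$
where the power series are centered at $x$.

For $X$ formally close to $x$, the operator $\operatorname{ad}X$ is invertible on the orthogonal complement of $\fl_\sigma\cap\fm$ in $\fl_\sigma$. The corresponding tensor factor of $E(\fl_\sigma)$ is then the free algebra on a contractible complex. So the projections $E(\fl_\sigma)\to E(\fl_\sigma\cap\fm)$ induce quasi-isomorphisms for $d$. They commute with $\delta$, and after applying them the space in which $c_\sigma$ lies depends only on $\fl_\sigma\cap\fm$.

The resulting complex is acyclic for $\delta$. To see this, filter it by the number of terms of $\sigma$ not contained in $\fm$. In the associated graded complex, the initial segment $\fl_0\supsetneq\dots\supsetneq\fl_i$ formed by these terms is fixed. The rest of $\sigma$ is a possibly empty chain in a poset with greatest element $\fl_i\cap\fm$. Inserting this element gives the usual contracting homotopy of a cone. By Section \ref{s_invol}, the insertion is $H_x$-equivariant and does not change the space in which $c_\sigma$ lies. This proves Lemma \ref{l_key}.

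\subsubsection{}

\begin{proof}[Proof of Proposition \ref{p_laurent}]
By Proposition \ref{p_poles}(b), a coefficient of the $q$-expansion has a denominator made of factors $1-t_a^d$. Clear those with $a\ne3$. The result is a Laurent polynomial in $t_1,t_2$ whose coefficients are rational functions of $t_3$. By \eqref{fubini} and Lemma \ref{l_key}, these coefficients are Laurent polynomials. So there is no pole where $t_3$ is a root of unity. By Proposition \ref{p_poles}(c), the same holds for every $t_a$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t_rigid}}

\subsubsection{}

By Proposition \ref{p_laurent} and Section \ref{s_ring}, the function $\tZ(K,\phi)$ on $\Pi$ has no poles along the divisors \eqref{divisors} with $\alpha=0$. This holds for all weights $\phi$. Any divisor \eqref{divisors} is carried to one with $\alpha=0$ by an element of $SL_2(\Z)$. So by \eqref{modular} there are no poles at all.

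The coefficients of the $q$-expansion depend on $\ep$ only through the $t_a$. Hence $\tZ(K,\phi)$ is periodic under $\Z^4\cap\Pi$, and by \eqref{modular} it is also periodic under $\tau(\Z^4\cap\Pi)$. By Liouville's theorem, it does not depend on $\ep$.

As a function of $\tau$, it is holomorphic and invariant under a subgroup of finite index in $SL_2(\Z)$. It is bounded at every cusp, because no $\tZ(K,\gamma\phi)$ contains negative powers of $q$. Therefore it is a constant.

\subsubsection{}

We find the constant by setting $q=0$ and letting $t_1,t_2,t_3\to0$. In this limit the factor $\Lambda$ in Proposition \ref{p_nilp} tends to $1$. Thus, for any compact group $K'$,
\begin{equation}\label{limit}
\Zg(K',\phi)\ \longrightarrow\ \sum_\rho\int_{(K'_\rho)^\natural}d\chi(g)\int_{K'_{g,\rho}}\phi(g,h)\,dh\,.
\end{equation}

We compare this with $\sk(K',\phi)$. Both split according to $\rho$ and the conjugacy class of $g$ in $\pi_0(K'_\rho)$. These classes correspond to the conjugacy classes of cosets $gS\subset K'_\rho$ in which $S$ is a maximal torus of $K'_{g,\rho}$. Let $N$ be the stabilizer of $gS$ in $K'_\rho$. The conjugacy of maximal tori has three consequences:
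\begin{enumerate}
\item[(1)] two elements of $gS$ that are conjugate in $K'_\rho$ are conjugate under $N$;
\item[(2)] for $g_1\in gS$, the group $N_{g_1}$ meets every component of $K'_{g_1,\rho}$;
\item[(3)] $N$ maps onto the centralizer of $g$ in $\pi_0(K'_\rho)$.
\end{enumerate}
So the contributions of $(\rho,gS)$ to \eqref{limit} and to $\sk(K',\phi)$ are, respectively,
\begin{equation}\label{twoterms}
\int_{gS/N}d\chi(g_1)\int_{N_{g_1}}\phi(g,h)\,dh\qquad\text{and}\qquad\int_N\phi(g,h)\,dh\,.
\end{equation}
They depend only on $gS$ and $N$, and they are equal if $S$ is trivial.

\subsubsection{}

Now take $K'=K_\sigma$ and form the alternating sum. We see that $\tZ(K,\phi)-\tk(K,\phi)$ is a sum over $K$-conjugacy classes of triples $(\sigma,\rho,gS)$ with $S\ne1$. The summand is $(-1)^{|\sigma|}$ times the difference of the two quantities \eqref{twoterms}.

Apply the involution of Section \ref{s_invol} with $\fa=\fs$. The chain $\sigma'$ is again fixed by $\rho$ and $gS$. The maximality of $S$ is a condition on $\fl_\sigma\cap\fm$, so it is preserved. The group $N$ is preserved because it normalizes $\fs$. Hence the terms cancel in pairs, and Theorem \ref{t_rigid} is proved.

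\section{Cuspidal data}\label{s_cusp}

\subsection{A formula for all compact groups}

Let $K$ be any compact Lie group, let $\fz$ be the center of $\fk$, and let $T$ be the corresponding torus. The groups $K$ and $K/T$ have the same chains. Dividing by $T$ changes neither the homomorphisms from $SU(2)$ nor the component groups of their centralizers. So Lemma \ref{l_center}, applied to each $K_\sigma$, and Theorem \ref{t_rigid} give
$$
\tZ(K,\phi)=\tZ(K/T,\phi\,\Theta_\fz)=\tk(K,\phi\,\Theta_\fz)\,.
$$
Substituting into \eqref{inversion}, we obtain on $\Pi$
\begin{equation}\label{allK}
\Zg(K,\phi)=\sum_\fl\tk\big(K_\fl,\,\phi\,\Theta_{\fz(\fl)}\big)\,,
\end{equation}
where $\fz(\fl)$ is the center of $\fl$. This finite formula also covers disconnected gauge groups such as $O(N)$.

\subsection{The generalized Springer correspondence}

\subsubsection{}

The number $\sk(K,1)$ counts the irreducible $K_\C$-equivariant local systems on unipotent classes of $K_\C$. Such a local system is called cuspidal if its restriction to the identity component of $K_\C$ is a sum of cuspidal ones. Let $\cu(K)$ be the number of cuspidal ones. We need two published results.
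\begin{enumerate}
\item[(S1)] \cite[Theorem 6.5]{Lus} for connected groups, and \cite[Proposition 4.5 and Theorem 4.7]{AMS} in general. The local systems counted by $\sk(K,1)$ are partitioned by their cuspidal supports. These are the $K$-conjugacy classes of cuspidal data $(L,\cE)$ of the identity component. Those with support $(L,\cE)$ are in bijection with the simple modules of the twisted group algebra
$$
\bigoplus_{w\in N_K(L)/L}\operatorname{Hom}_L(\cE,w^*\cE)\,.
$$
\item[(S2)] \cite[Theorem 9.2]{Lus}, see also \cite[Section 4]{Gun}. If $G$ is connected, every cuspidal $\cE$ for a Levi subgroup $L\subset G$ is stable under $N_G(L)$ and admits an $N_G(L)$-equivariant structure.
\end{enumerate}

By Clifford theory, the simple modules in (S1) also label the irreducible $N_K(L)$-equivariant local systems lying over $\cE$. Therefore
$$
\sk(K,1)=\sum_\fl\cu(K_\fl)\,.
$$
The numbers $\tk(K,1)$ satisfy the same recursion. By induction on $\dim K$,
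\begin{equation}\label{kc}
\tk(K,1)=\cu(K)\,.
\end{equation}

\subsubsection{}

\begin{Lemma}\label{l_weights}
Let $L$ be a Levi subgroup of a connected group $G$. For every weight $\phi$ on $W_L$,
$$
\tk(N_G(L),\phi)=\cu(L)\,\langle\phi\rangle_{W_L}\,.
$$
\end{Lemma}

\begin{proof}
Both sides are linear combinations of $\langle\phi\rangle_A$ for finitely many finite groups $A$. Let $n$ be a multiple of their orders. The group $GL_2(\Z/n)$ permutes the commuting pairs in each $A$, so we may replace $\phi$ by its average under this group.

The group $GL_2(\Z/n)$ acts transitively on the generating pairs of any abelian group of exponent dividing $n$. Thus we may assume that $\phi(a,b)$ depends only on the conjugacy class of the subgroup generated by $a$ and $b$. Burnside's table of marks is triangular, so such weights are spanned by the functions
$$
\phi_\Gamma(a,b)=\big|(W_L/\Gamma)^{a,b}\big|\,,
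$$
where $\Gamma$ is a subgroup of $W_L$.

Now $\langle\phi_\Gamma\rangle_A$ is the sum, over the $A$-orbits on $W_L/\Gamma$, of the numbers of irreducible representations of the stabilizers. In particular, $\langle\phi_\Gamma\rangle_{W_L}=|\Irr\Gamma|$. It also follows that
$$
\tk(N_G(L),\phi_\Gamma)=\tk(N',1)\,,
$$
where $N'\subset N_G(L)$ is the preimage of $\Gamma$. By \eqref{kc}, (S2), and Clifford theory, this equals $\cu(N')=\cu(L)\,|\Irr\Gamma|$.
\end{proof}

\subsubsection{Conclusion of the proof of Theorem \ref{t_main}}

Regularity along $\Pi$ was shown after the statement of Proposition \ref{p_poles}. By \eqref{allK} and Lemma \ref{l_weights},
$$
\Zg(G)=\sum_L\cu(L)\,\langle\Theta_{\fz_L}\rangle_{W_L}=\sum_L\cu(L)\,\Orb(\fz_L,W_L)\,.
$$
By (S2), $\cu(L)$ is the number of cuspidal data with Levi subgroup $L$. \qed

\subsection{Proof of Theorem \ref{t_theta}}

\subsubsection{}

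Let $G$ be simply connected and let $c$ be central. For $g\in G$, the solutions $h$ of $[g,h]=c$ form a coset of $G_g$ or the empty set. Let $f_c(g)$ be the average of $\psi_\fg(g,h)$ over this coset, or zero if there is none.

Suppose $c\in C$, and let $C_g\subset C$ be the stabilizer of the conjugacy class of $g$ under translation. The class of $gC$ has $|C|/|C_g|$ preimages in $G^\natural$. In the centralizer of $gC$, the part of flux $c$ has measure $1/|C_g|$ when it is nonempty. So Proposition \ref{p_euler} gives
$$
\Zg_c(G/C)=\frac{A_c}{|C|}\,,\qquad A_c=\int_{G^\natural}f_c\,d\chi\,,
$$
where $A_c$ does not depend on $C$.

\subsubsection{}

We claim that $A_c$ depends only on the subgroup generated by $c$. Let $[g,h]=c$ and let $S$ be a maximal torus of $G_{g,h}$. The centralizer of $S$ is $S\cdot D$, where $D$ is semisimple and simply connected. After translating by $S$, we may assume that $g,h\in D$. Their centralizer in $D$ is then finite, so they have finite order.

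By \cite[Section 4.1]{BFM}, if a simply connected group contains a pair with central commutator $c$ and finite centralizer, then all its pairs with commutator $c$ are conjugate. In particular, $(g,h)$ is conjugate in $D$ to $(gh,h)$ and to $(g,gh)$. So the joint spectrum of $(g,h)$ on each $S$-weight space of $\fg$ is invariant under $SL_2(\Z)$. This means that the multiplicity of $(\alpha,\beta)\in(\Q/\Z)^2$ depends only on its order.

Let $k$ be prime to the orders of all elements involved. The map
$$
gS\times hS\ \mapsto\ gS\times h^kS
$$
is a bijection from sectors of flux $c$ to sectors of flux $c^k$. It preserves $W_\Sigma$ and, by what we just showed, the function $\Theta_{\fg/\fs}$. This proves the claim.

\subsubsection{}

Set
$$
A'_c=\sum_{(L,\cE)}\zeta_\cE(c)\,\Orb(\fz_L,W_L)\,.
$$
Galois conjugates of cuspidal local systems are cuspidal, so $A'_c$ also depends only on the subgroup generated by $c$.

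The cuspidal data of $G/C$ are those of $G$ for which $\zeta_\cE$ is trivial on $C$. So Theorem \ref{t_main} for $G/C$ says that
$$
\sum_{c\in C}A_c=\sum_{c\in C}A'_c
$$
on $\Pi$. Take $C$ cyclic and argue by induction on its order. We conclude that each $A_c$ is regular along $\Pi$ and equals $A'_c$ there. Theorem \ref{t_theta} is the Fourier transform of this equality. \qed

\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{l_res}}

\subsubsection{}

The case $r=0$ is trivial, so let $r>0$. Up to a factor independent of $u$, we have
\begin{equation}\label{ratios}
\Theta_{\fk/\fs}=\prod_k\frac{\theta(\nu_k(u)+b_k)}{\theta(\nu_k(u)+c_k)}\,,\qquad\nu_k\ne0\,,
\end{equation}
where $c_k=\beta_k+\alpha_k\tau+\ep_{a(k)}$. Put $\delta_k=\im\ep_{a(k)}/\im\tau>0$. The value of $I$ at $g\,\ee(y)$ is the integral of \eqref{ratios} over the torus $\fs/Y+\tau y$. The $k$th denominator vanishes on this torus only if $y$ lies on a \emph{wall}
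$$
\nu_k(y)+\alpha_k+\delta_k\in\Z\,.
$$

For an integer vector $n=(n_k)$, let
$$
Q_n^\delta=\{y\in\fs\,:\,n_k\le\nu_k(y)+\alpha_k+\delta_k<n_k+1\text{ for all }k\}\,.
$$
By Cauchy's theorem, the integral takes a constant value $I_n$ on the interior of this convex set. A given point of $Q_n^0$ lies in that interior for all small $\delta>0$. Hence $I$ is constructible and
\begin{equation}\label{faces}
\int_{gS}I\,d\chi=\sum_{n\bmod Y}\chi(Q_n^0)\,I_n\,.
\end{equation}

If the $\nu_k$ do not span $\fs^*$, then $I$ is invariant under a circle and there are no residues, so both sides of the lemma vanish. Assume from now on that they span.

\subsubsection{}

Add a small generic constant to both $b_k$ and $c_k$, independently for each $k$, and adjust $\delta_k$ accordingly. The function \eqref{ratios} remains elliptic. The walls through any point now have linearly independent $\nu_k$.

It suffices to prove the formula after this perturbation, because both sides are continuous as it tends to zero along a generic ray. For \eqref{faces} this is clear. For the residues, recall that the charges at a point $u_*$ lie in a half-space, so together with $\eta$ they define a compact toric orbifold. The Jeffrey--Kirwan residue is the integral of the numerator over this orbifold \cite{BV,SV}. The sum of the nearby perturbed residues is the fixed point formula for the corresponding equivariant integral.

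\subsubsection{}

By inclusion and exclusion, the indicator function of $Q_n^\delta$ is an alternating sum of indicator functions of the polyhedra
$$
P_m^\delta=\{y\,:\,\nu_k(y)+\alpha_k+\delta_k\ge m_k\text{ for all }k\}\,,\qquad m_k\in\{n_k,n_k+1\}\,.
$$
These are compact, since the $\nu_k$ span $\fs^*$ and come in opposite pairs. For small $\delta\ge0$, the polytope $P_m^\delta$ is nonempty if and only if $P_m^0$ is. Only finitely many $n$ modulo $Y$ are relevant. Therefore we may replace $\chi(Q_n^0)$ by $\chi(Q_n^\delta)$ in \eqref{faces}.

\subsubsection{}

A vertex $y_0$ of the perturbed arrangement lies on exactly $r$ walls, which cut its neighborhood into $2^r$ orthants. For a function $f$ that is locally constant off the walls, let $\ind_{y_0}f$ be the alternating sum of its values on these orthants. The orthant on which all $r$ of the $\nu_k(y-y_0)$ are positive has sign $+$. Call $y_0$ \emph{selected} if $\eta$ lies in the cone spanned by these $\nu_k$.

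If $f$ is the indicator function of $P_m^\delta$, then $\ind_{y_0}f$ is $1$ at the vertices of this polytope and $0$ at all other $y_0$. A nonempty polytope has exactly one selected vertex, the one at which $\eta$ is minimal. So the sum of $\ind_{y_0}f$ over the selected vertices is $\chi(P_m^\delta)$. By linearity the same holds for $Q_n^\delta$, and \eqref{faces} becomes
$$
\int_{gS}I\,d\chi=\sum_{\text{selected }y_0\bmod Y}\ind_{y_0}I^\delta\,,
$$
where $I^\delta$ is the function equal to $I_n$ on $Q_n^\delta$.

Apply the residue theorem once for each wall through $y_0$. It shows that $\ind_{y_0}I^\delta$ is $(-2\pi i)^r$ times the sum of the residues of \eqref{ratios} at those points above $y_0$ where the $r$ polar divisors meet. These residues are normalized as in Section \ref{s_JK}. Their sum over the selected vertices is $\JK(\Theta_{\fk/\fs}\,du)$, as required. \qed

\begin{thebibliography}{99}

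\bibitem{AMS} A.-M.~Aubert, A.~Moussaoui, and M.~Solleveld, \emph{Generalizations of the Springer correspondence and cuspidal Langlands parameters}, Manuscripta Math.\ \textbf{157} (2018), 121--192; arXiv:1511.05335.

\bibitem{BEHT} F.~Benini, R.~Eager, K.~Hori, and Y.~Tachikawa, \emph{Elliptic genera of 2d $\mathcal N=2$ gauge theories}, Comm.\ Math.\ Phys.\ \textbf{333} (2015), 1241--1286.

\bibitem{BFM} A.~Borel, R.~Friedman, and J.~Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{157} (2002), no.~747.

\bibitem{BL} L.~Borisov and A.~Libgober, \emph{Elliptic genera of singular varieties}, Duke Math.\ J.\ \textbf{116} (2003), 319--351.

\bibitem{BT} R.~Bott and C.~Taubes, \emph{On the rigidity theorems of Witten}, J.\ Amer.\ Math.\ Soc.\ \textbf{2} (1989), 137--186.

\bibitem{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I. Rational functions and Jeffrey--Kirwan residue}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{32} (1999), 715--741.

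\bibitem{DMVV} R.~Dijkgraaf, G.~Moore, E.~Verlinde, and H.~Verlinde, \emph{Elliptic genera of symmetric products and second quantized strings}, Comm.\ Math.\ Phys.\ \textbf{185} (1997), 197--209.

\bibitem{DVV} R.~Dijkgraaf, E.~Verlinde, and H.~Verlinde, \emph{Matrix string theory}, Nuclear Phys.\ B \textbf{500} (1997), 43--61.

\bibitem{Eag} R.~Eager, \emph{Vacuum structure of maximally supersymmetric two-dimensional gauge theories}, arXiv:2609.18074.

\bibitem{Gun} S.~Gunningham, \emph{Generalized Springer theory for $D$-modules on a reductive Lie algebra}, arXiv:1510.02452.

\bibitem{HY} C.~Hwang and P.~Yi, \emph{Twisted partition functions and $H$-saddles}, JHEP \textbf{06} (2017), 045.

\bibitem{KS} V.~Kac and A.~Smilga, \emph{Normalized vacuum states in $\mathcal N=4$ supersymmetric Yang--Mills quantum mechanics with any gauge group}, Nuclear Phys.\ B \textbf{571} (2000), 515--554.

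\bibitem{KO} D.~Kazhdan and A.~Okounkov, \emph{On the unramified Eisenstein spectrum}, arXiv:2203.03486.

\bibitem{KnR} R.~Kn\"orr and G.~Robinson, \emph{Some remarks on a conjecture of Alperin}, J.\ London Math.\ Soc.\ \textbf{39} (1989), 48--60.

\bibitem{Kol} M.~Kolo\u glu, \emph{Quantum vacua of 2d maximally supersymmetric Yang--Mills theory}, arXiv:1609.08232.

\bibitem{KoR} M.~Kool and J.~Rennemo, \emph{Proof of a magnificent conjecture}, preprint, 2025.

\bibitem{LY} S.-J.~Lee and P.~Yi, \emph{Witten index and noncompact dynamics}, JHEP \textbf{06} (2016), 089.

\bibitem{Liu} K.~Liu, \emph{On modular invariance and rigidity theorems}, J.\ Differential Geom.\ \textbf{41} (1995), 343--396.

\bibitem{Luna} D.~Luna, \emph{Slices \'etales}, M\'em.\ Soc.\ Math.\ France \textbf{33} (1973), 81--105.

\bibitem{Lus} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent.\ Math.\ \textbf{75} (1984), 205--272.

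\bibitem{MNS} G.~Moore, N.~Nekrasov, and S.~Shatashvili, \emph{D-particle bound states and generalized instantons}, Comm.\ Math.\ Phys.\ \textbf{209} (2000), 77--95.

\bibitem{NO} N.~Nekrasov and A.~Okounkov, \emph{Membranes and sheaves}, Algebr.\ Geom.\ \textbf{3} (2016), 320--369.

\bibitem{OT} J.~Oh and R.~Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math.\ J.\ \textbf{172} (2023), 1333--1409.

\bibitem{Ok} A.~Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative geometry}, arXiv:1512.07363.

\bibitem{SV} A.~Szenes and M.~Vergne, \emph{Toric reduction and a conjecture of Batyrev and Materov}, Invent.\ Math.\ \textbf{158} (2004), 453--495.

\bibitem{Webb} P.~Webb, \emph{A split exact sequence of Mackey functors}, Comment.\ Math.\ Helv.\ \textbf{66} (1991), 34--69.

\bibitem{Wen} R.~Wendt, \emph{Weyl's character formula for non-connected Lie groups and orbital theory for twisted affine Lie algebras}, J.\ Funct.\ Anal.\ \textbf{180} (2001), 31--65.

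\bibitem{Wit} E.~Witten, \emph{Bound states of strings and $p$-branes}, Nuclear Phys.\ B \textbf{460} (1996), 335--350.

\end{thebibliography}

\end{document}
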